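\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,esint}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\df}{\mathrm{d}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\InjRad}{InjRad}
\DeclareMathOperator{\Len}{Length}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title[Nodal length and unique continuation in large genus]{Nodal length and unique continuation on large genus hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Donnelly--Fefferman estimates for Laplacian eigenfunctions on compact hyperbolic surfaces when the genus $g$ grows and the spectral gap stays bounded below. We prove that, outside a small proportion of the surface, every eigenfunction is comparable to its median, with constants independent of $g$. If the injectivity radius is at least a negative power of $g$, then a normalised eigenfunction with eigenvalue $\lambda$ has mass at least $g^{-O(\sqrt{1+\lambda})}$ on every set containing a fixed proportion of the area, and its nodal set has length $O(\sqrt{1+\lambda}\,g\log g)$. The logarithm cannot be removed. The upper bound in Yau's conjecture thus fails to be uniform in the genus, by exactly this factor. With high probability, the estimates hold for all eigenfunctions of a Weil--Petersson random surface.
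\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
An eigenfunction $\psi$ of the Laplacian on a compact Riemannian manifold cannot vanish on an open set, and much work has gone into making this quantitative in terms of its eigenvalue $\lambda$. Yau \cite{Yau} conjectured that the size of the nodal set $Z_\psi=\{\psi=0\}$ is of order $\sqrt\lambda$. Donnelly and Fefferman \cite{DF} proved this for real-analytic metrics. They also showed that the mass of $\psi$ on a fixed ball is at least $e^{-C\sqrt\lambda}$. For smooth surfaces, the lower bound in Yau's conjecture is due to Br\"uning \cite{Bru} and Yau, and a proof of the upper bound has recently appeared in \cite{OAI}. On a hyperbolic surface, Dyatlov and Jin \cite{DJ} bounded the mass on an open set from below independently of $\lambda$. In all of these results the manifold is fixed, and the constants depend upon it.

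In this article we let the surface vary, and ask what becomes of such estimates on hyperbolic surfaces of large genus $g$. Eigenfunctions in this regime are by now well studied. Le Masson and Sahlsten \cite{LS} proved a quantum ergodicity theorem, and sup norm bounds on random surfaces were obtained by Gilmore, Le Masson, Sahlsten and Thomas \cite{GLST} and by Kim and Tao \cite{KT}. These results either concern most eigenfunctions or bound an eigenfunction from above. They do not prevent an individual eigenfunction from being extremely small on half of the surface.

A lower bound for the mass on \emph{every} large set is called no-gaps delocalisation in the random matrix literature \cite{RV}. On regular graphs, which usually predict the behaviour of large surfaces, it does not follow from expansion. Indeed, Alon, Ganguly and Srivastava \cite{AGS} constructed expanders of large girth with eigenvectors that vanish outside a vanishing proportion of the vertices. On a surface unique continuation rules this out, but the usual argument is very weak in large genus. It applies the three ball inequality along a chain of balls and loses a constant factor in the exponent at each step. As the diameter is at least $\log g-O(1)$, the resulting bound is no better than $\exp(-g^{c})$. Uniform bounds are known for some sets that meet every ball of a fixed radius, such as the preimage of an open set under a covering map \cite{FGW}, where long chains are not needed.

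There is a similar gap for nodal sets. For large $\lambda$, the nodal length is at least a universal multiple of $\sqrt\lambda\Vol(X)$ \cite{Sav}, whereas the constants in the upper bounds of Donnelly and Fefferman \cite{DF} and of Dong \cite{Dong} depend on the global geometry. This leaves two questions about surfaces with a uniform spectral gap, to which we know of no earlier answer. Does the upper bound in Yau's conjecture hold uniformly in the genus, in the form $C\sqrt{1+\lambda}\Vol(X)$? Is the mass of an eigenfunction on half of the surface at least polynomial in $1/g$? We show that the first statement fails by precisely a factor of $\log g$, and that the second is true.

\subsection{Deterministic Bounds}
Throughout, $X$ is a compact connected oriented hyperbolic surface of genus $g$, so that $\Vol(X)=4\pi(g-1)$. We write $\mu=\Vol/\Vol(X)$ for the normalised area, $\lambda_1$ for the first non-zero eigenvalue, and $\iota=\min\{1,\InjRad(X)\}$. We take $\Delta=\operatorname{div}\operatorname{grad}$. An \emph{eigenfunction} is a real-valued, non-zero solution of $\Delta\psi+\lambda\psi=0$ with $\lambda>0$. Our bounds are governed by the parameter
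\[
\Lambda=\frac{\sqrt{1+\lambda}}{\lambda_1}.
\]
The letters $C$ and $c$ denote positive universal constants, which may change from line to line.

The first result describes the distribution of the values of an eigenfunction. It involves neither the genus nor the injectivity radius.

\begin{theorem}\label{thm:amp}
Let $\psi$ be an eigenfunction on $X$, and let $M$ be a median of $|\psi|$ with respect to $\mu$. Then for all $t>0$,
\[
\mu\big(|\psi|\le e^{-t}M\big)\le \frac{C\Lambda}{t}
\qquad\text{and}\qquad
\mu\big(|\psi|\ge e^{t}M\big)\le Ce^{-ct/\Lambda}.
\]
\end{theorem}

Comparing the median with the $L^2$ norm gives no-gaps delocalisation with a polynomial loss.

\begin{theorem}\label{thm:mass}
Let $\psi$ be an $L^2$-normalised eigenfunction on $X$, and let $E\subseteq X$ be measurable with $\mu(E)\ge\delta>0$. Then
\[
\|\psi\1_E\|_2^2\ge (g/\iota)^{-C\Lambda}e^{-C\Lambda/\delta}.
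\]
The same bound holds with $g/\iota$ replaced by $B=\Vol(X)^{1/2}\|\psi\|_\infty$.
\end{theorem}

No regularity is assumed of $E$, and it may lie very far from the points where $\psi$ is large. The second statement turns upper bounds into lower bounds. For example, a sup norm bound that is optimal up to a power of $\log g$ gives no-gaps delocalisation up to a power of $\log g$.

For nodal sets we obtain the following.

\begin{theorem}\label{thm:nodal}
Let $\psi$ be an eigenfunction on $X$. Then
\[
\Len(Z_\psi)\le C\Lambda\, g\log(g/\iota).
\]
Moreover, for all $t>0$,
\[
\mu\big(x\in X:\Len(Z_\psi\cap B(x,1))>t\big)\le \frac{C\Lambda}{t}.
\]
\end{theorem}

So Yau's upper bound does hold uniformly on most unit balls. On a fixed surface, the first inequality recovers the optimal order $\sqrt\lambda$. Its dependence on the genus is also optimal, as is the dependence on $t$ in the first bound of Theorem \ref{thm:amp} and on $\delta$ in Theorem \ref{thm:mass}.

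\begin{theorem}\label{thm:sharp}
There are surfaces $X$ of arbitrarily large genus, with $\lambda_1\ge\frac3{16}$ and $\iota\ge c/g$, that carry an $L^2$-normalised eigenfunction $\psi$ with $\lambda\le C$ and the following properties.
\begin{enumerate}
\item $\Len(Z_\psi)\ge c\,g\log g$.
\item For each $\delta\in[g^{-1/3},c]$ there is a set $E$ with $\mu(E)\ge\delta$ on which
\[
|\psi|\le e^{-c/\delta}\min\{M,\Vol(X)^{-1/2}\},
\]
where $M$ is a median of $|\psi|$.
\end{enumerate}
\end{theorem}

The proofs rest on a differential inequality. Dong \cite{Dong} found that, on a hyperbolic surface, the Laplacian of $\log(|\nabla\psi|^2+\frac\lambda2\psi^2)$ is at least $-\lambda-2$. We extend this to a weighted sum of squares of derivatives of $\psi$ of order up to $\sqrt\lambda$, for which the lower bound improves to $-6\sqrt{1+\lambda}$. An inequality of this kind can be combined directly with the spectral gap, and so no chain of balls is needed.

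\subsection{Random Surface Bounds}
The Weil--Petersson volume form gives the moduli space $\mathcal M_g$ of genus $g$ surfaces a finite volume, and normalising it yields a probability measure $\mathbb P_g^{\mathrm{WP}}$. Both geometric quantities in our theorems are well understood in this model. Mirzakhani \cite[Theorem 4.2]{Mir} showed that $\mathbb P_g^{\mathrm{WP}}(\InjRad(X)<1/g)\to0$. Wu and Xue \cite{WX}, and Lipnowski and Wright \cite{LW}, showed that $\mathbb P_g^{\mathrm{WP}}(\lambda_1<\frac3{16}-\varepsilon)\to0$ for every $\varepsilon>0$. Inserting $\iota\ge1/g$ and $\lambda_1\ge\frac18$ into Theorems \ref{thm:mass} and \ref{thm:nodal} proves the following.

\begin{theorem}\label{thm:random}
With $\mathbb P_g^{\mathrm{WP}}$-probability tending to one as $g\to\infty$, every $L^2$-normalised eigenfunction $\psi$ on $X$ and every measurable $E\subseteq X$ with $\mu(E)>0$ satisfy
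\[
\|\psi\1_E\|_2^2\ge \exp\Big(-C\sqrt{1+\lambda}\,\Big(\log g+\frac1{\mu(E)}\Big)\Big),
\qquad
\Len(Z_\psi)\le C\sqrt{1+\lambda}\,g\log g .
\]
\end{theorem}

\noindent\textbf{Remark.} There is no restriction to a spectral window in this result. We do not claim that the power of $g$ in Theorem \ref{thm:mass}, or the dependence on $\lambda_1$, is optimal. The surfaces in Theorem \ref{thm:sharp} are highly symmetric, and we do not decide whether the logarithm in the nodal bound is needed for random surfaces.

\section{Raising and Lowering Operators on Hyperbolic Surfaces}\label{sec:background}

We write $X=\Gamma\backslash\D$, where $\D=\{|w|<1\}$ has the metric $4\varrho^{-2}|\df w|^2$ and $\varrho=1-|w|^2$. Functions on $X$ are identified with $\Gamma$-invariant functions on $\D$. From now on, balls and averages over balls are taken in $\D$. With $\partial=\partial_w$ and $\bar\partial=\partial_{\bar w}$, we have $\Delta=\varrho^2\partial\bar\partial$. The raising and lowering operators of Maass \cite{Maa} are
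\[
R_n=\varrho^{1-n}\partial\varrho^{n}=\varrho\,\partial-n\bar w,
\qquad
L_n=\varrho^{1+n}\bar\partial\varrho^{-n}=\varrho\,\bar\partial+nw .
\]
For real $f$ we have $|R_0f|=|\nabla f|$, and direct computation gives
\begin{equation}\label{eq:comm}
L_1R_0=\Delta,\qquad L_{n+1}R_n=R_{n-1}L_n-2n,
\end{equation}
together with the product rules
\begin{equation}\label{eq:prod}
R_{j-k}(f\bar h)=(R_jf)\bar h+f\,\overline{L_kh},
\qquad
L_{j-k}(f\bar h)=(L_jf)\bar h+f\,\overline{R_kh}.
\end{equation}
Given an eigenfunction $\psi$, set
\[
c_n=\sqrt{\lambda+n(n+1)},\qquad \psi_0=\psi,\qquad \psi_{n+1}=c_n^{-1}R_n\psi_n .
\]

\begin{lemma}\label{lem:ladder}
For $n\ge0$ we have $L_{n+1}\psi_{n+1}=-c_n\psi_n$, and $|\psi_n|$ is a function on $X$. If the disc model is centred at a point $x$, then
\[
c_0\cdots c_{n-1}|\psi_n(x)|=|\partial^n\psi(0)|.
\]
\end{lemma}

\begin{proof}
The first identity for $n=0$ is the eigenvalue equation. If it holds for $n-1$, then \eqref{eq:comm} gives $L_{n+1}R_n\psi_n=-(c_{n-1}^2+2n)\psi_n=-c_n^2\psi_n$, so it holds for $n$.

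Let $\gamma$ be a holomorphic automorphism of $\D$ and let $j=\gamma'/|\gamma'|$. From $\varrho\circ\gamma=|\gamma'|\varrho$ we obtain $R_n(j^n f\circ\gamma)=j^{n+1}(R_nf)\circ\gamma$. Hence $|(\psi\circ\gamma)_n|=|\psi_n|\circ\gamma$. It follows that $|\psi_n|$ is $\Gamma$-invariant and independent of the choice of centre.

Finally, each $R_k$ commutes with multiplication by $\bar w$, and equals $\partial$ up to terms with a factor of $\bar w$. Thus $R_{n-1}\cdots R_0\psi$ and $\partial^n\psi$ agree at $w=0$.
\end{proof}

We shall also use three standard facts. The first is the bound $\lambda_1\Vol(X)\le8\pi(g+1)$ of Yang and Yau \cite{YY}, which gives $\lambda_1\le6$. The second is the quantitative form of analytic regularity.

\begin{theorem}[{\cite[Section 7.5]{Hor}}]\label{thm:analytic}
Let $P$ be an elliptic operator with real-analytic coefficients on a neighbourhood $U$ of $0\in\R^d$. There are a neighbourhood $U'$ of $0\in\C^d$ and a constant $C_P$ such that every bounded solution of $P\Psi=0$ on $U$ extends holomorphically from a neighbourhood of $0$ to $U'$, with $\sup_{U'}|\Psi|\le C_P\sup_U|\Psi|$.
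\end{theorem}

The third is Crofton's formula \cite{San}. Let $\gamma_{x,\theta}$ be the unit speed geodesic leaving $x$ in the direction $\theta$. If $Z$ is a locally finite union of smooth arcs in $X$ or in $\D$, then for $r>0$,
\begin{equation}\label{eq:crofton}
\int\!\!\int_0^{2\pi}\#\{t\in[-r,r]:\gamma_{x,\theta}(t)\in Z\}\,\df\theta\,\df\!\Vol(x)=8r\Len(Z).
\end{equation}
Nodal sets on surfaces are of this form by \cite{Che}, and in particular they have zero area.

\section{The Amplitude of Eigenfunctions on Large Genus Surfaces}

Fix an eigenfunction $\psi$ with eigenvalue $\lambda$, and set
\[
m=\max\{1,\lfloor\sqrt\lambda\rfloor\},\qquad \kappa=\frac\lambda m+m+1 .
\]
Since $\lambda<4m^2$ and $\lambda_1\le6$, we have
\begin{equation}\label{eq:sizes}
\kappa\le6m,\qquad m\le\sqrt{1+\lambda}\le6\Lambda,\qquad \frac{\kappa}{\lambda_1}\le6\Lambda,\qquad \frac1{\lambda_1}\le\Lambda .
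\end{equation}

\subsection{Outline of the proof}
The argument has three steps.
\begin{enumerate}
\item We form a weighted sum $Q$ of $|\psi_0|^2,\dots,|\psi_m|^2$, with weights chosen so that $u=\log Q$ satisfies $\Delta u\ge-\kappa$. [Lemma \ref{lem:subharm}]
\item The spectral gap forces any such function to be close to its median on most of the surface, and bounds the difference between its maximum and its mean. [Lemmas \ref{lem:tails}, \ref{lem:osc} and \ref{lem:mean}]
\item We pass from $Q$ back to $\psi$ by restricting to short geodesics and using one complex variable. [Lemma \ref{lem:local}]
\end{enumerate}

\subsection{Construction of an Almost Subharmonic Function}
For $1\le n\le m$ let $\theta_n=\kappa n/c_n^2$. Then
\[
1-\theta_n=\frac{(m-n)(\lambda/m-n)}{c_n^2}.
\]
When $m\ge2$ we have $\lambda/m\ge m$. Hence $0<\theta_n<1$ for $n<m$, while $\theta_m=1$. Define weights by $a_1=1$ and $a_{n+1}=(1-\theta_n)a_n$, so that $0<a_n\le1$ for $n\le m$ and $a_{m+1}=0$. Set
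\[
Q=\psi^2+2\sum_{n=1}^m a_n|\psi_n|^2,\qquad u=\log Q .
\]
The function $Q$ is smooth on $X$. Since $Q\ge\psi^2$, the function $u$ is finite almost everywhere. For $m=1$, the next lemma is Dong's inequality.

\begin{lemma}\label{lem:subharm}
For every $\varepsilon>0$ we have $\Delta\log(Q+\varepsilon)\ge-\kappa$ on $X$. In particular, $\Delta u\ge-\kappa$ where $Q>0$.
\end{lemma}

\begin{proof}
Write $p_n=|\psi_n|^2$ and $J_n=c_n\psi_{n+1}\overline{\psi_n}$. By \eqref{eq:prod} and Lemma \ref{lem:ladder}, and since $\psi$ is real,
\[
R_0p_0=2J_0,\qquad R_0p_n=J_n-J_{n-1}\quad(n\ge1),\qquad L_1J_n=c_n^2(p_{n+1}-p_n).
\]
We sum by parts, using $a_1=1$ and $a_{m+1}=0$, and then apply $L_1$. Since $\theta_nc_n^2=\kappa n$, this gives
\[
R_0Q=2\sum_{n=1}^m\theta_na_nJ_n,
\qquad
\Delta Q=2\kappa\sum_{n=1}^m na_n(p_{n+1}-p_n).
\]
By the Cauchy--Schwarz inequality,
\[
|\nabla Q|^2=|R_0Q|^2\le\Big(2\sum_{n=1}^m a_np_n\Big)\Big(2\sum_{n=1}^m\theta_n^2c_n^2a_np_{n+1}\Big)
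\le(Q+\varepsilon)\cdot2\kappa\sum_{n=1}^m n\theta_na_np_{n+1}.
\]
Subtracting, and using $(1-\theta_n)a_n=a_{n+1}$, we find
\[
\Delta Q-\frac{|\nabla Q|^2}{Q+\varepsilon}
\ge2\kappa\sum_{n=1}^m n\,(a_{n+1}p_{n+1}-a_np_n)
=-2\kappa\sum_{n=1}^m a_np_n\ge-\kappa(Q+\varepsilon).
\]
The left hand side equals $(Q+\varepsilon)\Delta\log(Q+\varepsilon)$.
\end{proof}

The function $h=2\log\cosh(\frac12d(x,\cdot))$ satisfies $\Delta h=1$ and $h(x)=0$, and $0\le h\le1$ on $B(x,2)$. Thus $\log(Q+\varepsilon)+\kappa h$ is subharmonic on $\D$. Letting $\varepsilon\to0$ in its mean value inequality gives
\begin{equation}\label{eq:submean}
u(x)\le\kappa+\fint_{B(x,\rho)}u\,\df\!\Vol,\qquad 0<\rho\le2 .
\end{equation}

\subsection{Consequences of the Spectral Gap}
Let $a$ be a median of $u$. The iteration in the next proof is the one that Gromov and Milman \cite{GM} used for Lipschitz functions.

\begin{lemma}\label{lem:tails}
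For all $t>0$,
\[
\mu(u\le a-t)\le\frac{12\Lambda}{t}\qquad\text{and}\qquad\mu(u\ge a+t)\le Ce^{-ct/\Lambda}.
\]
\end{lemma}

\begin{proof}
Fix $b\in\R$ and let $f=\min\{(u-b)_+,t\}$. This is a Lipschitz function, supported in a compact set on which $Q>0$. We may therefore integrate by parts, and Lemma \ref{lem:subharm} gives
\[
\int|\nabla f|^2\,\df\mu=\int\langle\nabla f,\nabla u\rangle\,\df\mu=-\int f\Delta u\,\df\mu\le\kappa t\,\mu(u>b).
\]
The variance of $f$ equals $\frac12\iint(f(x)-f(y))^2\df\mu\,\df\mu$, which is at least $t^2\mu(u\le b)\mu(u\ge b+t)$. By the Poincar\'e inequality and \eqref{eq:sizes},
\[
\mu(u\le b)\,\mu(u\ge b+t)\le\frac{6\Lambda}{t}\,\mu(u>b).
\]
Taking $b=a-t$ gives the first bound. Taking $t=24\Lambda$ and $b\ge a$ gives $\mu(u\ge b+24\Lambda)\le\frac12\mu(u\ge b)$, and the second bound follows by iteration.
\end{proof}

For $\rho>0$, let $u_\rho(x)$ be the maximum of $u$ on the closed ball of radius $\rho$ about $x$.

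\begin{lemma}\label{lem:osc}
For all $t>0$ we have $\mu(u_4-u>t)\le C\Lambda/t$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:submean} with $\rho=1$ at each point within distance $4$ of $x$ gives
\[
(u_4(x)-a)_+\le\kappa+C\fint_{B(x,5)}(u-a)_+\,\df\!\Vol .
\]
Averaging over balls preserves the integral of a function on $X$. By the second bound of Lemma \ref{lem:tails}, it follows that $\int(u_4-a)_+\df\mu\le C\Lambda$. Now write $u_4-u=(u_4-a)+(a-u)$. Use Markov's inequality for the first term, and the first bound of Lemma \ref{lem:tails} for the second.
\end{proof}

The genus and the injectivity radius enter only through the following lemma.

\begin{lemma}\label{lem:mean}
We have
\[
\int(\max u-u)\,\df\mu\le C\Lambda\log(g/\iota)\qquad\text{and}\qquad\max u-a\le C\Lambda\log(g/\iota).
\]
\end{lemma}

\begin{proof}
Let $k_t(x,y)$ be the kernel of $e^{t\Delta}$ with respect to $\mu$. The heat kernel of $\D$ at time one is at most $Ce^{-d^2/8}$ at distance $d$ \cite[Chapter 7]{Bus}. The balls $B(\gamma x,\iota)$ with $\gamma\in\Gamma$ are disjoint, so at most $Ce^{s}\iota^{-2}$ orbit points lie within distance $s$ of $x$. Hence $k_1(x,x)\le Cg\iota^{-2}$. For $T\ge1$, the spectral expansion and the Cauchy--Schwarz inequality then give
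\[
|k_T(x,y)-1|\le Cg\iota^{-2}e^{-\lambda_1(T-1)}.
\]
So $k_T\ge\frac12$ everywhere, for some $T\le C\lambda_1^{-1}\log(g/\iota)$.

Let $v=\log(Q+\varepsilon)$, and suppose that $v$ is largest at $x_0$. Since $\partial_te^{t\Delta}v=e^{t\Delta}\Delta v\ge-\kappa$,
\[
\kappa T\ge v(x_0)-e^{T\Delta}v(x_0)=\int k_T(x_0,y)\big(v(x_0)-v(y)\big)\,\df\mu(y)\ge\frac12\int(\max v-v)\,\df\mu .
\]
Letting $\varepsilon\to0$ proves the first claim. The second follows because $\max u-u\ge\max u-a$ on at least half of the surface.
\end{proof}

\subsection{Restriction to Geodesics and Proofs of Theorems \ref{thm:amp} and \ref{thm:mass}}
To return from $Q$ to $\psi$, we follow Donnelly and Fefferman \cite{DF} and Lin \cite{Lin} in continuing $\psi$ holomorphically along curves. We need a classical estimate, whose proof is short.

\begin{lemma}\label{lem:onevar}
Let $F$ be holomorphic near the closed unit disc. Suppose that $|F|\le1$ on this disc and that $\max_{|t|\le1/4}|F(t)|\ge e^{-A}$. Then $F$ has at most $CA$ zeros in $I=[-\frac14,\frac14]$, and $\|\log|F|\|_{L^2(I)}\le CA$.
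\end{lemma}

\begin{proof}
Choose $t_0$ with $|t_0|\le\frac14$ and $|F(t_0)|\ge e^{-A}$. Write $F=GB_1\cdots B_J$, where the $B_j$ are the Blaschke factors of the zeros in $|t|\le\frac12$. By the maximum principle, $|G|\le1$. Since $|B_j(t_0)|\le\frac23$, we have $J\le CA$. Each $\log|B_j|$ has norm at most $C$ in $L^2(I)$. Finally, $-\log|G|$ is non-negative and harmonic for $|t|<\frac12$, and is at most $A$ at $t_0$. By Harnack's inequality it is at most $CA$ on $I$.
\end{proof}

Write $f_{x,\theta}(t)=\psi(\gamma_{x,\theta}(t))$, and define
\[
N(x)=u_2(x)-u(x)+\Lambda .
\]
Lemmas \ref{lem:osc} and \ref{lem:mean} show that
\begin{equation}\label{eq:N}
\mu(N>t)\le\frac{C\Lambda}{t},\qquad\int N\,\df\mu\le C\Lambda\log(g/\iota).
\end{equation}

\begin{lemma}\label{lem:local}
There is a universal $r\in(0,1)$ such that, whenever $Q(x)>0$,
\begin{align}
\int_0^{2\pi}\#\{t\in[-r,r]:f_{x,\theta}(t)=0\}\,\df\theta&\le CN(x),\label{eq:zeros}\\
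\int_0^{2\pi}\!\!\int_{-r}^r\Big(\tfrac12u_2(x)-\log|f_{x,\theta}(t)|\Big)^2\df t\,\df\theta&\le CN(x)^2.\label{eq:logs}
\end{align}
\end{lemma}

\begin{proof}
Centre the disc at $x$, so that $\gamma_{x,\theta}(t)=e^{i\theta}\tanh(t/2)$. The function $\psi(w)e^{\sqrt\lambda s}$ is annihilated by the fixed elliptic operator $\Delta+\partial_s^2$ on $B(x,2)\times(-1,1)$, and $|\psi|\le e^{u_2(x)/2}$ on $B(x,2)$. By Theorem \ref{thm:analytic}, there are universal constants $r_0\in(0,1)$ and $C_0\ge1$ such that each function
\[
F_\theta(t)=\frac{f_{x,\theta}(r_0t)}{C_0\,e^{\sqrt\lambda}\,e^{u_2(x)/2}}
\]
is holomorphic near the closed unit disc and bounded by $1$ on it. Set $r=r_0/4$.

Since all weights are at most one, there is an $n$ with $0\le n\le m$ and $|\psi_n(x)|^2\ge Q(x)/(2m+1)$. Let $b(\theta)$ be the coefficient of $t^n$ in $F_\theta$. Expanding $\psi$ in powers of $w$ and $\bar w$ shows that $b$ is a trigonometric polynomial of degree at most $n$. Only the monomial $w^n$ contributes to its coefficient of $e^{in\theta}$. By Lemma \ref{lem:ladder}, that coefficient has modulus
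\[
\beta=\Big(\frac{r_0}{2}\Big)^n\frac{c_0\cdots c_{n-1}}{n!}\cdot\frac{|\psi_n(x)|}{C_0\,e^{\sqrt\lambda}\,e^{u_2(x)/2}} .
\]
If $\lambda\ge1$, then $c_0\cdots c_{n-1}\ge m^n\ge n!$. If $\lambda<1$, then $n\le1$ and $c_0\ge\sqrt{\lambda_1}\ge e^{-1/\lambda_1}$. In both cases, \eqref{eq:sizes} gives
\[
\log(1/\beta)\le\tfrac12\big(u_2(x)-u(x)\big)+C\Lambda\le CN(x).
\]

Now factorise $|b(\theta)|=\beta\prod_{j=1}^{2n}|e^{i\theta}-\zeta_j|$. The function $\log^+(1/|e^{i\theta}-\zeta|)$ is bounded in $L^2(\df\theta)$ uniformly in $\zeta\in\C$. Hence the non-negative function
\[
A(\theta)=n\log4+\log(1/|b(\theta)|)
\]
has norm at most $CN(x)$ in $L^2(\df\theta)$. By Cauchy's estimate, $\max_{|t|\le1/4}|F_\theta(t)|\ge e^{-A(\theta)}$. We apply Lemma \ref{lem:onevar} for almost every $\theta$ and integrate. This gives \eqref{eq:zeros}. It also gives \eqref{eq:logs}, because
\[
0\le\tfrac12u_2(x)-\log|f_{x,\theta}(t)|\le-\log|F_\theta(t/r_0)|\qquad\text{for }t\in[-r,r].\qedhere
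\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amp}]
We first prove the bounds with $M_0=e^{a/2}$ in place of $M$. As $\psi^2\le e^u$, Lemma \ref{lem:tails} gives
\begin{equation}\label{eq:upper}
\mu(|\psi|\ge e^tM_0)\le Ce^{-ct/\Lambda}.
\end{equation}

For the other tail, choose $x$ according to $\mu$, and choose $\theta\in[0,2\pi]$ and $\tau\in[-r,r]$ independently and uniformly. The geodesic flow preserves the Liouville measure, so $\gamma_{x,\theta}(\tau)$ has law $\mu$. Put $Y=\frac12u_2(x)-\log|f_{x,\theta}(\tau)|$. If $|f_{x,\theta}(\tau)|\le e^{-t}M_0$, then $Y\ge t-\frac12(a-u(x))$. So either $u(x)\le a-t$, or $Y\ge t/2$. The first event has probability at most $12\Lambda/t$. For the second, we use \eqref{eq:logs} and Chebyshev's inequality conditionally on $x$, and then \eqref{eq:N}. Its probability is at most
\[
C\int\min\Big\{1,\frac{N^2}{t^2}\Big\}\df\mu=\frac{2C}{t^2}\int_0^t s\,\mu(N>s)\,\df s\le\frac{C'\Lambda}{t},
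\]
with $C'$ universal. Therefore
\begin{equation}\label{eq:lower}
\mu(|\psi|\le e^{-t}M_0)\le\frac{C\Lambda}{t}.
\end{equation}

For a large universal multiple $t_0$ of $\Lambda$, the right hand sides of \eqref{eq:upper} and \eqref{eq:lower} are less than $\frac12$ at $t=t_0$. Hence
\begin{equation}\label{eq:medians}
|\log(M/M_0)|\le t_0 .
\end{equation}
For $t\ge2t_0$, the theorem follows by applying \eqref{eq:upper} and \eqref{eq:lower} at $t/2$. For $t<2t_0$, it is trivial once $C$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
Choose $t=C\Lambda/\delta$ so that the right hand side of \eqref{eq:lower} is at most $\delta/2$. Then $|\psi|>e^{-t}M_0$ on a subset of $E$ of $\mu$-measure at least $\delta/2$. Since $\delta\le1$ and $\Lambda\ge\frac16$, we obtain
\[
\|\psi\1_E\|_2^2\ge\tfrac12\delta\, e^{-2t}M_0^2\Vol(X)\ge e^{-C\Lambda/\delta}M_0^2\Vol(X).
\]
It remains to bound $M_0$ from below. We have $1=\|\psi\|_2^2\le e^{\max u}\Vol(X)$, so Lemma \ref{lem:mean} gives $M_0^2\Vol(X)\ge(g/\iota)^{-C\Lambda}$. This proves the first statement.

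For the second, note that $\Vol(X)\psi^2$ has mean one with respect to $\mu$ and is at most $B^2$. It is therefore at least $\frac12$ on a set of $\mu$-measure at least $1/(2B^2)$. Comparing this with \eqref{eq:upper} gives
\begin{equation}\label{eq:MB}
M_0^2\Vol(X)\ge e^{-C\Lambda(1+\log B)},
\end{equation}
which completes the proof.
\end{proof}

\section{Nodal Length on Large Genus Surfaces}

\subsection{Proof of Theorem \ref{thm:nodal}}
Crofton's formula \eqref{eq:crofton}, together with \eqref{eq:zeros} and \eqref{eq:N}, gives
\[
\Len(Z_\psi)\le C\Vol(X)\int N\,\df\mu\le C\Lambda\,g\log(g/\iota).
\]

For the second statement, it is enough to bound the length of the lifted nodal set in the ball $B(x,1)\subset\D$, since its projection is no longer. A segment $\gamma_{y,\theta}([-r,r])$ can meet this ball only if $y\in B(x,2)$, and then $u_2(y)\le u_4(x)$. We apply \eqref{eq:crofton} in $\D$, followed by \eqref{eq:zeros} and by \eqref{eq:submean} with $\rho=2$. This gives
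\[
\Len(Z_\psi\cap B(x,1))\le C\fint_{B(x,2)}\big(u_4(x)-u(y)+\Lambda\big)\,\df\!\Vol(y)\le C\big(u_4(x)-u(x)+\Lambda\big).
\]
The claim now follows from Lemma \ref{lem:osc}. \qed

\subsection{Platonic Surfaces and the Proof of Theorem \ref{thm:sharp}}
Let $k$ be a large integer, and let $S_k$ be the quotient of the hyperbolic plane by the principal congruence subgroup of level $k$. The \emph{Platonic surface} $P_k$ is the conformal compactification of $S_k$, with its own hyperbolic metric. The group $G_k=\mathrm{SL}(2,\Z/k\Z)/\{\pm1\}$ acts on $P_k$, and the quotient is a sphere with cone points of orders $2$, $3$ and $k$. So $P_k$ is the quotient of $\D$ by a torsion-free normal subgroup of the $(2,3,k)$ triangle group. It is tiled by $2|G_k|$ copies of the triangle $T_k$ with angles $\pi/2$, $\pi/3$ and $\pi/k$.

The area of $T_k$ is $\pi(\frac16-\frac1k)$. Hence there are between $24(g-1)$ and $Cg$ triangles, and $ck^3\le g\le k^3$. Let $\ell$ be the length of the side joining the angles $\pi/k$ and $\pi/2$. Hyperbolic trigonometry gives
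\begin{equation}\label{eq:trig}
\cosh\ell=\frac{1}{2\sin(\pi/k)}\ge\frac{k}{2\pi},\qquad\operatorname{diam}(T_k)\le\log(2k).
\end{equation}
Brooks \cite{Bro} proved that these surfaces have a uniform spectral gap. We include a short proof of the form that we need.

\begin{lemma}\label{lem:platonic}
We have $\lambda_1(P_k)\ge\frac3{16}$ and $\InjRad(P_k)\ge c/k$.
\end{lemma}

\begin{proof}
By the Schwarz--Pick lemma, the area measure of $P_k$ is at most that of $S_k$, while the Dirichlet energy is the same in both metrics. Selberg's theorem \cite{Sel} states that the spectral gap of $S_k$ is at least $\frac3{16}$. So for smooth $f$ on $P_k$,
\[
\min_{b\in\R}\int_{P_k}(f-b)^2\le\min_{b\in\R}\int_{S_k}(f-b)^2\le\frac{16}3\int_{P_k}|\nabla f|^2 .
\]

Now let $\sigma$ be a closed geodesic of length $l\le2\arcsinh1$. By the collar theorem \cite[Section 4.1]{Bus}, it has an embedded collar of half-width $\arcsinh(1/\sinh(l/2))$, and distinct geodesics of this length have disjoint collars. An isometry with a fixed point in the collar must therefore preserve $\sigma$. It then preserves the direction perpendicular to $\sigma$ at that point, up to sign, and so it is not a rotation of order three. But by \eqref{eq:trig}, every point of $P_k$ is within distance $\log(2k)$ of the centre of such a rotation. The half-width is thus at most $\log(2k)$, and $l\ge c/k$.
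\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take the positive first Dirichlet eigenfunction of $T_k$, and extend it to $\D$ by odd reflection in the sides. The result is a smooth eigenfunction, invariant under the orientation preserving triangle group. It descends to an eigenfunction $\psi$ on $X=P_k$, which we normalise in $L^2(X)$.

A hyperbolic right triangle with a leg of length $s$ has area at most $s$. So the inradius of $T_k$ is at least one sixth of its area, and domain monotonicity gives $\lambda\le C$. The Dirichlet heat kernel of $T_k$ is bounded by the heat kernel of $\D$, which gives
\[
\|\psi\|_\infty\le Ce^{\lambda}\|\psi\|_{L^2(T_k)}\le C\Vol(X)^{-1/2}.
\]
By Lemma \ref{lem:platonic} we have $\Lambda\le C$. Then \eqref{eq:medians} and \eqref{eq:MB} show that $M\ge c\Vol(X)^{-1/2}$. Hence
\begin{equation}\label{eq:flat}
\|\psi\|_\infty\le C\min\{M,\Vol(X)^{-1/2}\}.
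\end{equation}

The nodal set is the union of the sides of the triangles. Each side of length $\ell$ belongs to two triangles, so \eqref{eq:trig} gives
\[
\Len(Z_\psi)\ge12(g-1)\ell\ge c\,g\log g .
\]
This proves (1).

For (2), use polar coordinates $(\rho,\phi)$ at the vertex with angle $\pi/k$. The sector $\{\rho\le\ell,\ 0\le\phi\le\pi/k\}$ lies in $T_k$. In the variable $s=-\arcsinh(1/\sinh\rho)$, the eigenvalue equation reads
\[
\mathcal L\psi=0,\qquad\text{where }\mathcal L=\partial_s^2+\partial_\phi^2+\lambda\sinh^2\rho .
\]
Fix a universal constant $\tau_0\ge10$ with $\lambda\le\tau_0^2/8$, and let $s_0=-\arcsinh(\tau_0/k)$. By \eqref{eq:trig}, the smaller sector $\{s\le s_0\}$ also lies in $T_k$, and on it $\lambda\sinh^2\rho\le k^2/8$. On this sector the function
\[
H=e^{k(s-s_0)/4}\cos\Big(\frac{k\phi}2-\frac\pi4\Big)
\]
is positive and satisfies $\mathcal LH=(\lambda\sinh^2\rho-\frac3{16}k^2)H<0$. So $\psi/H$ has no positive interior maximum. This quotient vanishes on the two straight sides. It tends to zero at the vertex, because $\psi$ vanishes on $k$ lines through that point and is therefore $O(e^{ks})$. On the arc $s=s_0$ it is at most $\sqrt2\|\psi\|_\infty$. It follows that
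\[
|\psi|\le\sqrt2\,\|\psi\|_\infty\,e^{k(s-s_0)/4}\qquad\text{for }s\le s_0 .
\]

Now let $g^{-1/3}\le\delta\le1/\tau_0$, so that $k\delta\ge1$. Let $E$ be the union, over all triangles, of the sectors $\{\sinh\rho\le k\delta\}$. Each such sector has area
\[
\frac\pi k\Big(\sqrt{1+k^2\delta^2}-1\Big)\ge\frac{\pi\delta}3 ,
\]
and so $\mu(E)\ge\delta$. On $E$ we have $ks\le-1/(2\delta)$, while $-ks_0\le\tau_0$. Therefore $|\psi|\le Ce^{-1/(8\delta)}\|\psi\|_\infty$ on $E$. Together with \eqref{eq:flat}, this proves (2) once $\delta$ is below a small universal constant.
\end{proof}

\end{document}
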